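\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}

\def\A{\mathcal{A}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\DCI}{DCI}
\DeclareMathOperator{\CI}{CI}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}

\title[A short proof that $C_p^4\times C_q$ is a $\DCI$-group]
{A short proof that $\boldsymbol{C_p^4\times C_q}$ is a $\boldsymbol{\DCI}$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kov\'acs and Ryabov that $C_p^4\times C_q$ is a $\DCI$-group for all distinct primes $p$ and $q$. It uses no classification of Schur rings, no computer calculation and no previously known $\DCI$-group.
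\\
\\
\textbf{Keywords}: Cayley digraph, $\DCI$-group, Schur ring, regular subgroup.
\\ [+0.08in]
\textbf{MSC}: 05C25, 05C60, 20B25.
\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of a finite group $G$, the \emph{Cayley digraph} $\cay(G,S)$ has the elements of $G$ as vertices and the pairs $(g,sg)$, $g\in G$, $s\in S$, as arcs. One calls $G$ a \emph{$\DCI$-group} if $\cay(G,S)\cong\cay(G,T)$ happens only when $T=S^\varphi$ for some $\varphi\in\aut(G)$.

The study of these groups began with a question of \'Ad\'am~\cite{A} on cyclic groups, which Muzychuk~\cite{M1,M2} answered completely. P\'alfy~\cite{Pa} describes the present state of the classification. The group $C_p^4$ is a $\DCI$-group by Hirasaka and Muzychuk~\cite{HM} for odd $p$, and Morris~\cite{Mo} found an elementary proof for all $p$. Feng and Kov\'acs~\cite{FK} settled $C_p^5$, whereas elementary abelian groups of large rank are not $\DCI$-groups~\cite{Now,Som}.

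For distinct primes $p$ and $q$, the group $C_p^2\times C_q$ was treated by Kov\'acs and Muzychuk~\cite{KM}, and $C_p^3\times C_q$ by Somlai and Muzychuk~\cite{SM}. Other products of groups of coprime orders are studied in~\cite{DM,KMPRS}. The subject of this paper is the following theorem of Kov\'acs and Ryabov~\cite{KR2}.

\begin{theo}\label{main}
If $p$ and $q$ are distinct primes, then $C_p^4\times C_q$ is a $\DCI$-group.
\end{theo}

The proof in~\cite{KR2} is the only one we know of. It starts from the $\CI$-property of the schurian S-rings over all proper subgroups. It also needs the list of $p$-S-rings over $C_p^3$, a theorem of~\cite{FK} on indecomposable S-rings over $C_p^4$, structure theorems for S-rings over groups of non-powerful order, and a computer calculation for $p=2$. It ends with a long analysis of one exceptional generalized wreath product.

Our proof needs only Sylow's theorem, elementary facts about blocks and $p$-groups, and the congruence $\underline{X}^{\,r}\equiv\sum_{x\in X}x^r \pmod r$ for a prime $r$. All primes are treated alike, and the case of $C_p^4$ is proved along the way. Given two regular subgroups, we construct an isomorphism between them that respects the orbits on pairs. The main point is Lemma~\ref{extend}: for a $p$-group \emph{generated} by two regular elementary abelian subgroups of rank at most $4$, such an isomorphism can be prescribed on a block of index $p$. This is exactly the freedom needed to adjoin the factor $C_q$, and no exceptional case remains.

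Several ingredients are borrowed. The multiplier arguments are due to Schur and Wielandt~\cite{Wi}, and Lemma~\ref{babai} is a form of Babai's criterion~\cite{Babai}. Working in the $p$-group generated by the two regular subgroups, and comparing corresponding elements block by block, follows~\cite{Dob,Mo}. Gluing isomorphisms along a generalized wreath product is the method of~\cite{KR1}, and the closest precedents for Lemma~\ref{extend} are the results on extending automorphisms in~\cite[Section~5]{KR2}. The role of the largest $\A$-subgroup of order prime to $q$ is taken from~\cite{EKP,SM,KR2}.

Section~2 sets up the notation for S-rings, and Section~3 reformulates the $\DCI$-property. Section~4 deals with $p$-groups. In Section~5 we bring two regular copies of $C_p^n\times C_q$ into a standard position, and Section~6 completes the proof.

\subsection*{Notation.}

Permutations act on the right, $h^k=k^{-1}hk$, and $e$ is the identity element.

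If $K\le\sym(\Omega)$ and $\alpha\in\Omega$, then $\alpha^K$ is the orbit and $K_\alpha$ the stabilizer of $\alpha$.

For $X\subseteq G$ we put $\underline{X}=\sum_{x\in X}x\in\Z G$.

\section{S-rings}

Fix a finite set $\Omega$ and a point $\omega\in\Omega$, and let $K\le\sym(\Omega)$. The \emph{colour} of a pair in $\Omega^2$ is its $K$-orbit. The group $K$ is \emph{$2$-closed} if it contains every permutation that preserves all colours. For $g,h\in K$ write
$$
g\sim_K h \quad\text{if $\omega^g$ and $\omega^h$ lie in the same orbit of $K_\omega$.}
$$
If $R\le K$, then $g\sim_R h$ implies $g\sim_K h$. The relation $\sim_R$ depends only on the action of $R$ on $\omega^R$. We apply everything below also to such actions, and we identify a subgroup acting faithfully on $\omega^R$ with its restriction.

For the rest of this section $G$ and $H$ are regular abelian subgroups of $K$, possibly equal. Given $g\in G$, the pairs $(\alpha,\alpha^g)$, $\alpha\in\Omega$, form one $G$-orbit, so they have a common colour. For $g\in G$ and $h\in H$, the relation $g\sim_K h$ says that the colours attached in this way to $g$ and $h$ are equal. In particular,
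\begin{equation}\label{conj}
h\sim_K h^k\quad\text{for all } h\in H,\ k\in K.
\end{equation}

The classes of $\sim_K$ in $G$ are the \emph{basic sets} of the S-ring $\A=V(K,G)$ spanned by their sums in $\Z G$. The basic set containing $g$ is denoted by $[g]$. A union of basic sets is an \emph{$\A$-set}, and an \emph{$\A$-subgroup} if it is also a subgroup. The map $U\mapsto\omega^U$ is a bijection from the $\A$-subgroups to the blocks of $K$ containing $\omega$, and the $U$-orbits form the corresponding block system. The subgroup generated by an $\A$-set is an $\A$-subgroup, because its orbits are the components of a $K$-invariant digraph.

For $g\in G$, let $g'$ be the element of $H$ with $\omega^{g'}=\omega^g$; thus $g'\sim_K g$. For $X\subseteq G$ put $X'=\{x':x\in X\}$. If $U$ is an $\A$-subgroup, then $U'$ is a subgroup of $H$ with the same orbits as $U$.

Let $L$ be an $\A$-subgroup, and let a bar denote the action on the $L$-orbits, with base point $\bar\omega=\omega^L$. Then $\bar G\cong G/L$ and $\bar H\cong H/L'$ are regular. The setwise stabilizer of $\omega^L$ in $K$ is $K_\omega L$, so for $g\in G$ and $h\in K$,
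\begin{equation}\label{quot}
\bar g\sim_{\bar K}\bar h\iff gl\sim_K h\ \text{ for some } l\in L.
\end{equation}

The next two lemmas are the classical multiplier theorems (cf.\ \cite[Theorem~23.9]{Wi}), stated for two regular subgroups at once.

\begin{lemm}\label{roots}
Let $X\subseteq G$ be a basic set and $r$ a prime. If $g\in G$, $h\in H$ and $g\sim_K h$, then
$$
|\{x\in X: x^r=g\}|\equiv|\{y\in X': y^r=h\}|\pmod r.
$$
\end{lemm}

\begin{proof}
The sets $\{(\alpha,\alpha^x):\alpha\in\Omega,\,x\in X\}$ and $\{(\alpha,\alpha^y):\alpha\in\Omega,\,y\in X'\}$ are the same colour. The number of walks of length $r$ in this colour from $\omega$ to $\omega^g$ is the coefficient of $g$ in $\underline{X}^{\,r}$, which is congruent to the left-hand side. Likewise, the number of such walks from $\omega$ to $\omega^h$ is congruent to the right-hand side. An element of $K_\omega$ taking $\omega^g$ to $\omega^h$ shows that the two numbers of walks are equal.
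\end{proof}

\begin{lemm}\label{powers}
If $g\in G$, $h\in H$ and $m$ is coprime to $|G|$, then $g\sim_K h$ if and only if $g^m\sim_K h^m$.
\end{lemm}

\begin{proof}
Let $r$ be a prime not dividing $|G|$, and suppose that $g^r\sim_K h^r$. By Lemma~\ref{roots}, $[g]'$ contains an $r$th root of $h^r$. This root is $h$, so $g\sim_K h$. Repeating the argument gives the ``if'' part for positive $m$, and hence for all $m$. For the converse, use an inverse of $m$ modulo $|G|$.
\end{proof}

\section{A criterion for $\DCI$-groups}

A map $\theta$ from a subgroup of $K$ into $K$ is \emph{$K$-admissible on a set $X$} if $x^\theta\sim_K x$ for all $x\in X$. It is \emph{$K$-admissible} if this holds on its whole domain. By Eq.~\eqref{conj}, when we look for a $K$-admissible isomorphism $G\to H$ between regular abelian subgroups, we may replace $H$ by any $K$-conjugate.

\begin{lemm}\label{babai}
Let $G$ be a finite abelian group. Suppose that in every $2$-closed group $K$, any two regular subgroups isomorphic to $G$ are related by a $K$-admissible isomorphism. Then $G$ is a $\DCI$-group.
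\end{lemm}

\begin{proof}
Let $f$ be an isomorphism from $\cay(G,T)$ to $\cay(G,S)$; we may assume that $e^f=e$, so that $T^f=S$. Take $\Omega=G$, $\omega=e$ and the $2$-closed group $K=\aut(\cay(G,S))$. Let $\rho(g)$ be right multiplication by $g$. Both $\rho(G)$ and $f^{-1}\rho(G)f$ are regular subgroups of $K$. A $K$-admissible isomorphism between them has the form $\rho(g)\mapsto f^{-1}\rho(g^\varphi)f$ with $\varphi\in\aut(G)$. Admissibility means that $g$ and $(g^\varphi)^f$ lie in the same $K_e$-orbit. Since $S$ is $K_e$-invariant, $g\in S$ if and only if $g^\varphi\in T$.
\end{proof}

\section{$p$-S-rings}

In this section $P$ and $P'$ are regular elementary abelian subgroups of $\sym(\Omega)$ of order $p^n$, where $1\le n\le4$, and
$$
T=\langle P,P'\rangle\ \text{ is a $p$-group.}
$$
Put $\A=V(T,P)$ and $Z=P\cap P'$. Unless another group is named, $\sim$ and admissibility refer to $T$. These hypotheses pass to the action of $T$ on the orbits of a proper $\A$-subgroup. They also pass to the action of $\langle U,U'\rangle$ on $\omega^U$ for a nontrivial $\A$-subgroup $U$. We use two standard facts.

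\begin{enumerate}[(a)]
\setlength{\itemsep}{0.4\baselineskip}
\item Since $T$ is a $p$-group, the size of each basic set is a power of $p$, and every chain of $\A$-subgroups can be refined to a chain from $\{e\}$ to $P$ with all indices $p$. If $L<U$ are $\A$-subgroups and $|U:L|=p$, then $[x]\subseteq xL$ for all $x\in U$.

\item Since regular abelian groups are self-centralizing, $Z$ is the center of $T$, and so $Z\ne\{e\}$. For $x\in P$, we have $[x]=\{x\}$ exactly when $\{(\alpha,\alpha^x):\alpha\in\Omega\}$ is $T$-invariant, that is, when $x\in Z$. Hence all subgroups of $Z$ are $\A$-subgroups, and an admissible map into $P'$ fixes each element of $Z$ in its domain. If $z\in Z$, then $g\sim h$ implies $gz\sim hz$.
\end{enumerate}

By (b), $Z$ permutes the basic sets by multiplication. The stabilizer of $[x]$ is
$$
Z_x=\{z\in Z: xz\sim x\}.
$$
It depends only on $[x]$, and it is trivial for $x\in Z$. Using Lemma~\ref{powers}, we see that $Z_{x^mz}=Z_x$ whenever $p\nmid m$ and $z\in Z$.

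The first lemma says that $\A$ is a nontrivial generalized wreath product unless $P=P'$.

\begin{lemm}\label{wreath}
If $P\ne P'$, then there are a subgroup $A\le Z$ of order $p$ and an $\A$-subgroup $U$ of index $p$ such that
\begin{equation}\label{gwr}
A\le Z_x\quad\text{for all } x\in P\setminus U.
\end{equation}
\end{lemm}

Note that Eq.~\eqref{gwr} forces $Z\le U$.

\begin{proof}
If the groups $Z_x$, $x\notin Z$, have a nontrivial intersection, then any $\A$-subgroup $U\ge Z$ of index $p$ will do. Suppose that their intersection is trivial. If $|P:Z|=p$, then these groups coincide and so are trivial. Otherwise $|Z|\le p^2$, and one of them is smaller than $Z$. In both cases there are $u\in P\setminus Z$ and a subgroup $A\le Z$ of order $p$ with $Z_u\le A$.

By (a), there is $v\in P\setminus Z$ with $[v]\subseteq vZ$, that is, $[v]=vZ_v$. We choose $v=u$ if $u$ has this property. Since $v'\sim v$, there is a function $k:\Omega\to Z_v$ such that
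$$
\alpha^{v'}=\alpha^{v\,k(\alpha)}\quad\text{for all }\alpha\in\Omega.
$$
We have $k(\omega)=e$, and $k$ is not constant because $v'\ne v$. For $x\in P$, the element $v'v^{-1}\in T$ sends $(\alpha,\alpha^x)$ to $(\alpha^{k(\alpha)},\alpha^{x\,k(\alpha^x)})$. These pairs have the same colour, so
\begin{equation}\label{period}
k(\alpha^x)\,k(\alpha)^{-1}\in Z_x\quad\text{for all }\alpha\in\Omega,\ x\in P.
\end{equation}

We claim that all values of $k$ lie in $A$. This is clear if $v=u$ or $Z=A$. Otherwise $[u]\not\subseteq uZ$ and $|P:Z|\le p^2$, so by (a) the $\A$-subgroup generated by $Z\cup[u]$ is $P$. As $Z_x\le A$ for all $x\in Z\cup[u]$, Eq.~\eqref{period} shows that $k$ is constant modulo $A$. The claim follows.

Now consider the $\A$-set $D=\{x\in P: A\not\le Z_x\}$. By the claim and Eq.~\eqref{period}, $k$ is constant on the orbits of $\langle D\rangle$. Thus $\langle D\rangle\ne P$, and any $\A$-subgroup $U\ge\langle D\rangle$ of index $p$ satisfies Eq.~\eqref{gwr}.
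\end{proof}

Let $W$ be an $\A$-subgroup of index $p$. We call $x\in P\setminus W$ a \emph{pivot} for $W$ if every isomorphism $P\to P'$ that is admissible on $W\cup\{x\}$ is admissible.

\begin{lemm}\label{pivot}
An $\A$-subgroup $W$ of index $p$ has a pivot in each of the following cases:
\begin{enumerate}[{\rm (1)}]
\item $Z\not\le W$;
\item Eq.~\eqref{gwr} holds with $U=W$ for some subgroup $A\le Z$ of order $p$;
\item $n\le3$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use induction on $n$.

(1) Take $x\in Z\setminus W$. If $\theta$ is admissible on $W\cup\{x\}$, then $x^\theta=x$, and $(wx^i)^\theta=w^\theta x^i\sim wx^i$ for all $w\in W$ and all $i$.

(2) Here $A\le W$. Let a bar denote the action on the $A$-orbits. By case (3) in rank $n-1$, the subgroup $\bar W$ has a pivot $\bar x$, where $x\in P\setminus W$. An isomorphism $\theta$ admissible on $W\cup\{x\}$ fixes $A$, and the induced isomorphism $\bar\theta:\bar P\to\bar P'$ is $\bar T$-admissible by the choice of $\bar x$. For $g\notin W$, Eqs.~\eqref{quot} and~\eqref{gwr} give $g^\theta\sim ga\sim g$ for some $a\in A$. So $x$ is a pivot.

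(3) By (1), we may assume that $Z\le W$, and hence $P\ne P'$. Take $A$ and $U$ from Lemma~\ref{wreath}. If $U=W$, then (2) applies. If not, then $U\cap W=A$ and $|U:A|=p$, because $n\le3$. For $x\in U\setminus W$ we have $[x]\subseteq xA$ and $x\notin Z$, so $[x]=xA$. Hence $A\le Z_x$ for all $x\notin W$, and (2) applies again.
\end{proof}

\begin{lemm}\label{extend}
Let $W$ be an $\A$-subgroup of index $p$. Then every admissible isomorphism $\theta:W\to W'$ extends to an admissible isomorphism $P\to P'$.
\end{lemm}

\begin{proof}
If $W$ has a pivot $x$, extend $\theta$ by $x\mapsto x'$. By Lemmas~\ref{wreath} and~\ref{pivot}, we may therefore assume that $n=4$, $Z\le W$, and Eq.~\eqref{gwr} holds for some $A$ and some $U\ne W$. The $\A$-subgroup $L=U\cap W$ has order $p^2$; write $L=A\times\langle b\rangle$.

Choose $t\in T_\omega$ taking $\omega^{b^\theta}$ to $\omega^b$. We have $\langle P,(P')^t\rangle=T$, since a maximal subgroup of $T$ containing $P$ and $(P')^t$ would be normal and would contain $P'$. So $T$, $\A$ and $Z$ do not change if we replace $P'$ by $(P')^t$ and compose $\theta$ with conjugation by $t$. In view of Eq.~\eqref{conj}, we may thus assume that $b^\theta=b'$.

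Now put $R=\langle U,U'\rangle$. Since $b'\sim_R b$ and $\theta$ fixes the central subgroup $A$ pointwise, Lemma~\ref{powers} shows that $\theta$ is $R$-admissible on $L$. Let a bar denote the action on the $A$-orbits. We apply Lemma~\ref{pivot}(3) twice. For $R$ acting on $\omega^U$, it gives a pivot $x\in U\setminus L$ for $L$. For $\bar T$, it gives a pivot $\bar y$ for $\bar W$, where $y\in P\setminus W$.

It suffices to extend $\theta$ to an isomorphism $\varphi:P\to P'$ such that
\begin{equation}\label{goal}
x^\varphi\in U',\qquad x^\varphi\sim_R x\qquad\text{and}\qquad \bar y^{\,\bar\varphi}\sim_{\bar T}\bar y.
\end{equation}
Indeed, $\varphi$ is then admissible on $U$ by the choice of $x$, and $\bar\varphi$ is $\bar T$-admissible by the choice of $\bar y$. By Eqs.~\eqref{quot} and~\eqref{gwr}, $\varphi$ is admissible outside $U$ as well.
\medskip

\noindent{\bf Case 1.} $y\in U$ or $[\bar y]\ne\{\bar y\}$.
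\medskip

Extend $\theta$ by $x^\varphi=x'$. Then $\varphi$ is admissible on $U\cup W$, and this gives Eq.~\eqref{goal} if $y\in U$. Suppose that $[\bar y]\ne\{\bar y\}$. By (a), $[g]\subseteq gU\cap gW=gL$ for all $g\in P$. Hence $[\bar y]=\bar y\bar L$, as $|\bar L|=p$. Moreover, in the action on the $L$-orbits all basic sets are singletons. So by (b), $g^\varphi$ and $g$ permute the $L$-orbits in the same way for $g\in U\cup W$, and therefore for all $g\in UW=P$. In particular, $y^\varphi$ takes $\omega$ into $\omega^{yL}$, and Eq.~\eqref{goal} holds.
\medskip

\noindent{\bf Case 2.} $y\notin U$ and $[\bar y]=\{\bar y\}$.
\medskip

By (b), $\bar y$ is central in $\bar T$ and lies in $\bar P'$, so $\bar T=\bar R\langle\bar y\rangle$. The group $\bar R$ fixes the block $\bar\omega^{\bar U}$, and $\bar y$ moves it. Hence $\bar T_{\bar\omega}=\bar R_{\bar\omega}$.

Let $\psi$ be the extension of $\theta$ with $y^\psi=y'$. As $\bar y$ is a pivot, $\bar\psi$ is $\bar T$-admissible. Therefore $x^\psi\in U'$ and $\bar x^{\,\bar\psi}\sim_{\bar R}\bar x$. By Eq.~\eqref{quot}, applied to $R$ on $\omega^U$, there is $a\in A$ with $x^\psi a\sim_R x$. Extend $\theta$ by $x^\varphi=x^\psi a$. Then $\bar\varphi=\bar\psi$, and Eq.~\eqref{goal} holds.
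\end{proof}

\begin{theo}\label{pgroup}
For every $\A$-subgroup $W$, there is a $T$-admissible isomorphism $P\to P'$ that restricts to a $\langle W,W'\rangle$-admissible isomorphism $W\to W'$.
\end{theo}

\begin{proof}
Take a chain of $\A$-subgroups $\{e\}=P_0<\dots<P_n=P$ that passes through $W$ and has all indices $p$. Put $T_i=\langle P_i,P_i'\rangle$. A $T_{i-1}$-admissible isomorphism $P_{i-1}\to P_{i-1}'$ is also $T_i$-admissible. By Lemma~\ref{extend}, applied to $T_i$ on $\omega^{P_i}$, it extends to a $T_i$-admissible isomorphism $P_i\to P_i'$. Start with the trivial map on $P_0$ and extend $n$ times.
\end{proof}

\section{S-rings over $C_p^n\times C_q$}

Let $K\le\sym(\Omega)$ be $2$-closed, and let $G=P\times Q$ and $H=\tilde P\times\tilde Q$ be regular subgroups of $K$, where $P\cong\tilde P\cong C_p^n$, $Q\cong\tilde Q\cong C_q$ and $p\ne q$. Put $\A=V(K,G)$, and let $W$ be the subgroup generated by all basic sets contained in $P$. It is the largest $\A$-subgroup in $P$, so $\omega^W$ is the largest block through $\omega$ whose size is a power of $p$. This description does not involve $G$, and hence $W'$ plays the same role in $H$. We denote by $\Sigma$ the block system formed by the common orbits of $W$ and $W'$.

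The following lemma is known (cf.\ \cite[Lemma~6.1]{EKP}).

\begin{lemm}\label{cosets}
If $x\in P\setminus W$, then $xQ\subseteq[x]$. The same holds in $H$ for $x\in\tilde P\setminus W'$, with $\tilde Q$ in place of $Q$.
\end{lemm}

\begin{proof}
Consider the set of all $g\in G$ for which the number of $q$th roots of $g$ in $[x]$ is not divisible by $q$. By Lemma~\ref{roots} with $H=G$, it is an $\A$-set. It consists of $q$th powers, so it lies in $P$ and hence in $W$. Since $x^q\notin W$, the number $|[x]\cap xQ|$ is divisible by $q$. Being positive, it equals $q$. The second statement follows by symmetry.
\end{proof}

\begin{lemm}\label{position}
After replacing $H$ by a suitable $K$-conjugate, the following hold:
\begin{enumerate}[{\rm (1)}]
\item $\omega^{WQ}=\omega^{W'\tilde Q}$, and $Q$ and $\tilde Q$ induce the same group on the $q$ blocks of $\Sigma$ in this set;
\item $\omega^P=\omega^{\tilde P}$;
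\item $\langle P,\tilde P\rangle$ is a $p$-group.
\end{enumerate}
\end{lemm}

\begin{proof}
For $z\in Q$ and an orbit $C$ of $WQ$, let $z_C$ act as $z$ on $C$ and trivially elsewhere. If $\alpha\notin C$ and $\alpha^g\in C$ with $g\in G$, then $g\notin WQ$, so $gz\sim_K g$ by Lemma~\ref{cosets}. Thus $z_C$ preserves the colour of $(\alpha,\alpha^g)$, and with it the colour of the reversed pair. On every other pair, $z_C$ acts as $z$ or as the identity. Since $K$ is $2$-closed, $z_C\in K$.

The elements $z_C$ generate an abelian $q$-subgroup $B$ of $K$. Define $\tilde B$ in the same way from $H$. Conjugating $H$ by an element of $K$ conjugates $\tilde B$ by that element. By Sylow's theorem, we may therefore assume that $\langle B,\tilde B\rangle$ is a $q$-group.

The group $B^\Sigma$ induced by $B$ on $\Sigma$ is generated by $q$-cycles whose supports partition $\Sigma$, and so is $\tilde B^\Sigma$. Suppose that two $q$-cycles with intersecting supports generate a $q$-group. The union of the supports is then an orbit of size at most $2q-1<q^2$, hence of size $q$. As $q^2\nmid q!$, the two cycles are powers of each other. It follows that
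\begin{equation}\label{base}
B^\Sigma=\tilde B^\Sigma,
\end{equation}
and this implies (1). The group $B^\Sigma$ is normalized by the actions of $G$, $H$ and $B$. So Eq.~\eqref{base} remains true when $H$ is conjugated by an element of $\langle G,H,B\rangle$.

Each of the sets $\omega^P$ and $\omega^{\tilde P}$ is a union of blocks of $\Sigma$, exactly one from each orbit of $B^\Sigma$. Since $B^\Sigma$ acts independently on its orbits, some element of $B$ takes $\omega^{\tilde P}$ to $\omega^P$. Conjugating $H$ by this element, we obtain (2). Now $\langle P,\tilde P\rangle$ leaves $\omega^P$ invariant. By Sylow's theorem, conjugating $H$ by a suitable element of $\langle P,\tilde P\rangle$ gives (3), and it preserves (1) and (2).
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{babai}, Theorem~\ref{main} is a consequence of the case $n=4$ of the next statement.

\begin{theo}\label{main2}
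Let $p$ and $q$ be distinct primes and $1\le n\le4$. If $G$ and $H$ are regular subgroups of a $2$-closed group $K$, both isomorphic to $C_p^n\times C_q$, then there is a $K$-admissible isomorphism $G\to H$.
\end{theo}

\begin{proof}
We keep the notation of Section~5 and assume, as we may, that statements (1)--(3) of Lemma~\ref{position} hold. The groups $P$ and $\tilde P$ act regularly on $\omega^P$ and generate a $p$-group, for which $\omega^W$ is a block. Theorem~\ref{pgroup} gives a $K$-admissible isomorphism $\theta:P\to\tilde P$ that restricts to a $\langle W,W'\rangle$-admissible isomorphism $W\to W'$.

Put $C=\omega^{WQ}$. For $z\in Q$, let $z^\theta$ be the element of $\tilde Q$ that permutes the $q$ blocks of $\Sigma$ in $C$ as $z$ does. This extends $\theta$ to an isomorphism $G\to H$. Let $g=xz$ with $x\in P$ and $z\in Q$. We show that $g\sim_K g^\theta$.
\medskip

\noindent{\bf Case 1.} $x\notin W$.
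\medskip

Then $x^\theta\notin W'$, and Lemma~\ref{cosets} gives $g\sim_K x\sim_K x^\theta\sim_K x^\theta z^\theta=g^\theta$.
\medskip

\noindent{\bf Case 2.} $x\in W$.
\medskip

Consider the action on $C$ of $M=\langle WQ,W'\tilde Q\rangle$, with its regular abelian subgroups $WQ$ and $W'\tilde Q$. On the $q$ blocks of $\Sigma$ in $C$, the group $M$ induces a regular group, so $M_\omega$ fixes each of them. Hence the basic set $X$ of $V(M,WQ)$ containing $g$ satisfies
$$
X\subseteq Wz\qquad\text{and}\qquad X'\subseteq W'z^\theta.
$$
Since $x^q\in W$ and $\langle W,W'\rangle\le M$, we have
$$
g^q=x^q\sim_M(x^q)^\theta=(g^\theta)^q.
$$
The $q$th power map is injective on $Wz$ and on $W'z^\theta$. So $X$ contains exactly one $q$th root of $g^q$. By Lemma~\ref{roots}, $X'$ contains a $q$th root of $(g^\theta)^q$, and this root can only be $g^\theta$. Thus $g\sim_M g^\theta$, and therefore $g\sim_K g^\theta$.
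\end{proof}

\end{document}
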